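\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pl}{p_{\mathrm{lbl}}}
\newcommand{\pu}{p_{\mathrm{unl}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}

\title{Structure and enumeration of layered posets and $F$-free posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guay-Paquet, Morales and Rowland showed that the generating function for $(3+1)$-free posets satisfies a cubic equation whose coefficients come from bicoloured graphs. We show that this is the case $h=2$ of an equation of degree $h+1$ which enumerates a hereditary class $\cL_h$ of posets; the class $\cL_3$ already contains almost all posets. We then give an asymptotic formula for the number of $F$-free posets for every finite poset $F$ of height at least three, and more generally for every hereditary class containing all posets of height two. As a consequence, we prove that a divergent generating function for $F$-free posets is algebraic over the series for bicoloured graphs and the convergent series only when $F$ is $3+1$ or a chain with three vertices. All results hold for both labelled and unlabelled posets.
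\end{abstract}

\section{Introduction}

Given a finite poset $F$, a poset is \emph{$F$-free} if none of its induced subposets is isomorphic to $F$. More generally, a class of finite posets is \emph{hereditary} if it is closed under isomorphism and under taking induced subposets. For such a class, $\pl(n)$ and $\pu(n)$ denote the numbers of its labelled and unlabelled members with $n$ vertices. We write $i$ for the chain with $i$ vertices and $i+j$ for a disjoint union of two chains. The \emph{height} of a poset is the size of its longest chain. Generating functions are exponential in the labelled case and ordinary in the unlabelled case.

The $(3+1)$-free posets are best known from the Stanley--Stembridge conjecture~\cite{StSt}, proved by Hikita~\cite{Hi}. Lewis and Zhang~\cite{LZ} counted the graded ones, and Guay-Paquet, Morales and Rowland~\cite{GMR1,GMR2} counted all of them. Their generating function $S$ is determined by
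\begin{equation}\label{eq:cubic}
  S = 1 + t_1S^2 + t_2S^3, \qquad t_2 = 1-2t_1-B(x)^{-1},
\end{equation}
where $B(x)$ is the generating function for bicoloured graphs, and $t_1$ is $x$ in the unlabelled case and $1-e^{-x}$ in the labelled case. They deduced in~\cite{GMR2} that $\pl(n)$ is asymptotic to the number
\[
  b(n)=\sum_{m}\binom nm 2^{m(n-m)}
\]
of labelled bicoloured graphs. The class of all posets was counted asymptotically by Kleitman and Rothschild~\cite{KR}; see also \cite{BPS,Pr}. For general $F$, the best estimate we know of is that of Brightwell, Grable and Pr\"omel~\cite{BGP}: $\pl(n)$ is $2^{o(n^2)}$ if $F$ has height at most two, and $2^{n^2/4+o(n^2)}$ otherwise. Balogh, Bollob\'as and Morris~\cite{BBM} extended this dichotomy to all hereditary classes.

In this paper, we extend the exact formula to an infinite family of classes, we extend the asymptotic formula to every $F$ of height at least three, and we determine the $F$ for which a formula like~\eqref{eq:cubic} exists.

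For the exact formula, we consider \emph{layered} posets, whose vertices can be placed on integer levels so that relations go strictly upward and incomparable vertices are at most one level apart. These are the $1$-weak orders of Trenk~\cite{Tr}. A layered poset has canonical parts called tangles, and $\cL_h$ is the class of layered posets in which no tangle meets more than $h$ levels. The class $\cL_2$ consists of the $(3+1)$-free posets, $\cL_3$ contains almost all posets, and $\cL_\infty$ consists of all layered posets. Let $K_m(x)$ be the generating function for graphs whose vertices lie on $m$ ordered, possibly empty levels, with edges only between consecutive levels. Thus $K_1$ is $1/(1-x)$ or $e^x$, and $K_2=B$. In the labelled case (compare Klarner~\cite{Kl}),
\[
  K_m(x)=\sum_{n_1,\dots,n_m\ge0}2^{n_1n_2+\dots+n_{m-1}n_m}\frac{x^{n_1+\dots+n_m}}{n_1!\cdots n_m!}.
\]
Put $K_{-1}=K_0=1$, and define $t_1,t_2,\dots$ successively by
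\begin{equation}\label{eq:t}
  \frac1{K_m}=\frac1{K_{m-1}}-\sum_{j=1}^{m}\frac{t_j}{K_{m-1-j}}\qquad(m\ge1).
\end{equation}
We show in Theorem~\ref{thm:exact} that, for $1\le h\le\infty$, the generating function $S$ for $\cL_h$ is determined by
\begin{equation}\label{eq:main}
  S=1+\sum_{j=1}^{h}t_jS^{j+1}.
\end{equation}
For $h=2$, this is~\eqref{eq:cubic}.

For the asymptotic formula, let $\cP$ be any hereditary class. We show in Theorem~\ref{thm:asymptotics} that there are only three possibilities. Either $\cP$ misses a poset of height at most two, or it contains almost all posets, or
\begin{equation}\label{eq:asy}
  \pl(n)\sim\kappa\,n^k\,b(n) \qquad\text{and}\qquad \pu(n)\sim\pl(n)/n!
\end{equation}
for an explicit integer $k\ge0$ and an explicit rational number $\kappa>0$. In the last case we describe the typical member of $\cP$, and we find $\pl(n)$ and $\pu(n)$ with exponentially small relative error. Every value of $k$ occurs for a single forbidden poset.

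Finally, one would like an exact formula in terms of bicoloured graphs for every $F$, starting with $4+1$ and $3+2$. We show in Theorem~\ref{thm:converse} that no algebraic formula of this kind is possible. If the generating function for $F$-free posets diverges, then it is related to $B(x)$ by a polynomial equation with convergent coefficients if and only if $F$ is $3$ or $3+1$.

Our main tool is the auxiliary digraph introduced in~\cite{GMR2} for $(3+1)$-free posets, which we use here with no restriction on its cycles. The exact count applies the inversion of Cartier and Foata~\cite{CF,Vi} to its strong components, much as Robinson~\cite{Ro} did for digraphs. The asymptotic count combines a stability argument in the style of~\cite{EFR,BBS} with the vertex-removal induction of~\cite{KR}.

\begin{remark}
We do not improve the bound of~\cite{BGP} for $F$ of height at most two. Also, Theorem~\ref{thm:converse} does not rule out exact formulas for $(4+1)$-free posets in terms of series other than $B(x)$.
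\end{remark}

\noindent\textsc{Outline.}
In Section~\ref{sec:layers}, we define the tangles of a layered poset, and in Section~\ref{sec:enum} we prove~\eqref{eq:main}. In Section~\ref{sec:cores}, we find a large random-like bipartite piece, the \emph{core}, in a typical $F$-free poset, and we use it to construct levels. In Section~\ref{sec:asy}, we prove~\eqref{eq:asy}. In Section~\ref{sec:alg}, we decide when an algebraic equation exists.

\section{Layers and tangles}\label{sec:layers}

All posets are finite, and ``contains'' refers to induced subposets. We write $u\parallel v$ for incomparable vertices, and $D_v$ and $U_v$ for the sets of vertices strictly below and strictly above $v$.

\begin{definition}
A \emph{layering} of a poset $P$ is a function $\ell\colon P\to\mathbb Z$ such that
\begin{equation}\label{eq:ineq}
  \ell(v)\ge\ell(u)+1\ \text{ if } u<v,
  \qquad
  \ell(v)\ge\ell(u)-1\ \text{ if } u\parallel v.
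\end{equation}
We call $\ell(v)$ the \emph{level} of $v$, and we say that $P$ is \emph{layered} if it has a layering. We draw an arc $u\to v$ whenever the corresponding inequality in~\eqref{eq:ineq} is an equality. The vertices, levels and arcs together form a \emph{stack}.
\end{definition}

Two vertices on consecutive levels are joined by exactly one arc, which points up if they are comparable and down otherwise. There are no other arcs. Conversely, any choice of levels and of such arcs is the stack of a unique poset, in which $u<v$ when $\ell(v)\ge\ell(u)+2$ or there is an upward arc $u\to v$. Reading the upward arcs as edges, we see that $K_m$ counts the stacks with levels in $\{1,\dots,m\}$. Isomorphisms of stacks are required to preserve levels.

\begin{definition}
A \emph{tangle} of a stack is a strongly connected component with at least two vertices. The levels it meets form an interval, whose size is the \emph{span} of the tangle.
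\end{definition}

\begin{example}\label{ex:small}
Suppose that $u<v<w$ and that $z$ is incomparable to all three. Every layering puts $u,v,w$ on consecutive levels and $z$ on the level of $v$. Hence $u\to v\to w\to z\to u$, and these vertices lie in a tangle of span at least three. The posets $4+1$ and $3+2$ are not layered.
\end{example}

\begin{lemma}\label{lem:monotone}
If $\ell$ and $\ell'$ are layerings of $P$, then $\ell'-\ell$ weakly increases along the arcs of $\ell$. Consequently, the tangles of $P$ and their spans do not depend on the layering.
\end{lemma}

\begin{proof}
An arc is an inequality of~\eqref{eq:ineq} which $\ell'$ satisfies and $\ell$ satisfies with equality. This gives the first claim. It follows that $\ell'-\ell$ is constant on each tangle of $\ell$, so the arcs inside that tangle are also arcs of $\ell'$. Now exchange the roles of $\ell$ and $\ell'$.
\end{proof}

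\begin{definition}
For $1\le h\le\infty$, let $\cL_h$ be the class of layered posets whose tangles all have span at most $h$.
\end{definition}

Deleting vertices can only shrink the tangles, so $\cL_h$ is hereditary. It is shown in~\cite[Section~2]{GMR2} that every $(3+1)$-free poset has a layering in which each tangle lies on two consecutive levels. Together with Example~\ref{ex:small}, this says that $\cL_2$ is exactly the class of $(3+1)$-free posets.

To count posets rather than stacks, we need a canonical layering.

\begin{definition}
A stack is \emph{grounded} if its levels are positive and every vertex can be reached from a vertex of level $1$ by a directed path.
\end{definition}

\begin{proposition}\label{prop:grounded}
Every layered poset has exactly one grounded layering.
\end{proposition}

\begin{proof}
Take a positive layering $\ell$ with the least sum of values, and let $W$ be the set of vertices which cannot be reached from level $1$. No arc enters $W$ from outside, so lowering $\ell$ by one on $W$ preserves~\eqref{eq:ineq}. It also preserves positivity, so $W$ is empty.

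If $\ell$ is grounded and $\ell'$ is a positive layering, then $\ell'-\ell\ge0$ on level $1$ of $\ell$, and hence everywhere by Lemma~\ref{lem:monotone}. This gives uniqueness.
\end{proof}

\section{Enumeration}\label{sec:enum}

Fix $h$. In this section, all stacks are required to have tangles of span at most $h$. Let $K_{m,h}$ be the generating function for such stacks with levels in $\{1,\dots,m\}$, and put $K_{-1,h}=K_{0,h}=1$.

Let $t_1=1-1/K_1$. For $j\ge2$, let $t_j$ be the generating function for strongly connected stacks whose set of levels is $\{1,\dots,j\}$. Note that $x^j$ divides $t_j$. The case $h=\infty$ of the next lemma shows that these are the series defined by~\eqref{eq:t}.

We can \emph{concatenate} two stacks $Q$ and $R$ by taking their disjoint union and directing all the new arcs from $Q$ to $R$. The strong components of the result are those of $Q$ and those of $R$.

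\begin{lemma}\label{lem:inversion}
For $m\ge1$, we have
\begin{equation}\label{eq:inversion}
  \frac1{K_{m,h}}=\frac1{K_{m-1,h}}-\sum_{j=1}^{\min(m,h)}\frac{t_j}{K_{m-1-j,h}}.
\end{equation}
\end{lemma}

\begin{proof}
Call a stack \emph{scattered} if no arc joins two different strong components. Split its occupied levels into maximal intervals. An interval of size $j\ge2$ carries a single tangle of span $j$, and an interval of size $1$ carries a nonempty set of isolated vertices. In the unlabelled case, we further require each such set to be a singleton.

Let $Z_m$ be the generating function for scattered stacks with levels in $\{1,\dots,m\}$, with a factor $-1$ for each strong component, and put $Z_{-1}=Z_0=1$. An interval of size $j\ge2$ contributes $-t_j$. An interval of size $1$ contributes $e^{-x}-1$ in the labelled case and $-x$ in the unlabelled case, which is $-t_1$ in both. Either level $m$ is empty or it ends an interval, so
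\[
  Z_m=Z_{m-1}-\sum_{j=1}^{\min(m,h)}t_jZ_{m-1-j}.
\]
It remains to show that $Z_mK_{m,h}=1$.

Call a strong component a \emph{source} if no arc enters it from outside. Concatenating a scattered stack with an arbitrary one shows that $Z_mK_{m,h}$ counts stacks with a marked set of sources, with a factor $-1$ for each mark. In the labelled case, any set of sources may be marked. Every nonempty stack has a source, so its markings cancel.

In the unlabelled case, at most one single-vertex source may be marked on each level, and markings are counted up to automorphism. Single-vertex sources on the same level are interchangeable. Distinct source tangles share no level, since otherwise an arc would join them, so each is mapped to itself by every automorphism. A marking therefore amounts to an arbitrary set of source tangles together with an arbitrary set of levels containing a single-vertex source. Again the markings of a nonempty stack cancel.
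\end{proof}

\begin{lemma}\label{lem:quotient}
The generating function for grounded stacks with levels in $\{1,\dots,m\}$ is $R_m=K_{m,h}/K_{m-1,h}$.
\end{lemma}

\begin{proof}
In a stack with levels in $\{1,\dots,m\}$, the vertices reachable from level $1$ form a grounded stack $R$. The others form a stack $Q$ with levels in $\{2,\dots,m\}$, and the original stack is the concatenation of $Q$ and $R$. Conversely, concatenating any such $Q$ and $R$ gives a stack whose reachable part is $R$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $1\le h\le\infty$. In both the labelled and the unlabelled case, the generating function for $\cL_h$ is the unique formal power series $S$ such that
\[
  S=1+\sum_{j=1}^{h}t_jS^{j+1}.
\]
\end{theorem}

\begin{proof}
A grounded stack with $n$ vertices uses no level above $n$. By Proposition~\ref{prop:grounded}, it follows that $R_m\to S$ coefficientwise. Multiplying~\eqref{eq:inversion} by $K_{m,h}$ gives
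\[
  R_m=1+\sum_{j=1}^{\min(m,h)}t_j\,R_mR_{m-1}\cdots R_{m-j}.
\]
Since $x^j$ divides $t_j$, we may let $m\to\infty$, and the resulting equation determines the coefficients of $S$ recursively.
\end{proof}

\begin{example}
Equation~\eqref{eq:t} gives $t_2=1-2t_1-1/B$, so the case $h=2$ is~\eqref{eq:cubic}. The quartic equation for $\cL_3$ has the further coefficient
\[
  t_3=1-3t_1+t_1^2-2t_2-1/K_3.
\]
In the unlabelled case, $t_2=x^4+2x^5+\cdots$ and $t_3=x^4+6x^5+\cdots$. The counts for $\cL_2$ and $\cL_3$ then begin $1,1,2,5,15,49$ and $1,1,2,5,16,61$. Of the $63$ posets with five vertices, the two missing from $\cL_3$ are $4+1$ and $3+2$.
\end{example}

\section{Cores}\label{sec:cores}

We now turn to the typical structure of posets in a hereditary class. Throughout this section, $0<\eps<1/100$ is fixed, $P$ has $n$ vertices, and $n$ is large. A set is \emph{small} if it has fewer than $\eps n$ elements. With $\ent$ the binary entropy function, an $N$-element set has at most $2^{\ent(\alpha)N}$ subsets of size at most $\alpha N$, for $\alpha\le1/2$.

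\begin{definition}
An \emph{$\eps$-core} of $P$ is a partition $(A,A')$ of its vertices, with $|A|,|A'|\ge(1/2-\eps)n$, which has the following property. Whenever $X\subseteq A$ and $Y\subseteq A'$ are not small, the proportion of pairs $(u,v)\in X\times Y$ with $u<v$ lies in $[1/3,2/3]$.
\end{definition}

To find cores, we use a standard fact about triangle-free graphs; see~\cite{EFR,BBS}.

\begin{lemma}\label{lem:triangle}
For every $\alpha>0$ there is $\delta>0$ such that, for large $n$, all but $2^{(1/4-\delta)n^2}$ triangle-free graphs on $n$ labelled vertices can be made bipartite by deleting at most $\alpha n^2$ edges.
\end{lemma}

\begin{proof}
By the Erd\H os--Simonovits stability theorem, there is $\theta>0$ such that a triangle-free graph with at least $(1/4-\theta)n^2$ edges can be made bipartite by deleting $\alpha n^2/2$ edges. Choose $0<\eta<\min(\alpha,1)/2$ with $\ent(\eta)<\theta/2$. By the regularity lemma, deleting at most $\eta n^2$ edges from a triangle-free graph leaves a subgraph of a blow-up of a triangle-free graph of bounded size. There are $2^{O(n)}$ such blow-ups. For a graph violating the conclusion, the blow-up has fewer than $(1/4-\theta)n^2$ edges. So there are at most $2^{(1/4-\theta/2)n^2+O(n)}$ such graphs.
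\end{proof}

\begin{proposition}\label{prop:core}
Suppose that $F$ has a layering with values in $\{1,2,3\}$. There is $\delta>0$ such that, for large $n$, at most $2^{(1/4-\delta)n^2}$ labelled $F$-free posets on $n$ vertices have no $\eps$-core.
\end{proposition}

\begin{proof}
Let $F_1,F_2,F_3$ be the levels of $F$, and view $F$ as a graph on three levels. We enlarge it by adding
\begin{itemize}[nosep]
  \item a vertex on level $2$ adjacent to all of $F_1\cup F_3$;
  \item for each $u\in F_1\cup F_3$, a vertex on level $2$ adjacent only to $u$; and
  \item for each $u\in F_2$, a vertex on level $1$ adjacent only to $u$.
\end{itemize}
We call the vertices of the last two kinds \emph{private neighbours}. Let $F'$ be the resulting graph and $f$ its number of vertices. Put $\gamma=\eps/50$, $\beta=\gamma/3^f$ and $s=\lceil\gamma n\rceil$, and choose $0<\alpha<1/2$ with $\ent(\alpha)\le\beta^2/100$.

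\emph{Discarding atypical posets.}
Fix a linear extension of each poset. The cover graph is triangle-free, and together with the linear extension it determines the poset. By Lemma~\ref{lem:triangle}, after discarding $n!\,2^{(1/4-\delta')n^2}$ posets for some $\delta'>0$, we may fix a partition $(X,Y)$ of each poset with at most $\alpha n^2$ covers inside the parts.

Let $G$ be the bipartite graph of comparable pairs between $X$ and $Y$. The poset is determined by the linear extension, the partition, the covers inside the parts, and $G$. The first three items can be chosen in at most $n!\,2^n2^{\beta^2n^2/100}$ ways. We discard the poset unless
\begin{enumerate}[(a),nosep]
  \item $|X|,|Y|\ge(1/2-\eps)n$; and
  \item $G$ has density in $[2/5,3/5]$ between any subsets of $X$ and $Y$ of size at least $\beta n$.
\end{enumerate}
If (a) fails, there are at most $2^{(1/4-\eps^2)n^2}$ choices for $G$. By Hoeffding's inequality, at most $2^{n^2/4}\,2^{n+1}e^{-\beta^2n^2/50}$ choices of $G$ violate (b). So in all we discard at most $2^{(1/4-\delta)n^2}$ posets, for a suitable $\delta>0$. Let $P$ be a remaining $F$-free poset.

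\emph{The parts do not alternate.}
Suppose that three sets $W_1,W_2,W_3$ of size $s$ appear one after another in the linear extension, with $W_1\cup W_3$ in one part and $W_2$ in the other. We embed $F'$ as an induced subgraph of $G$, sending level $i$ into $W_i$.

Give each vertex on level $1$ or $3$ the candidate set $W_1$ or $W_3$, and place the vertices of level $2$ one at a time. By (b), if a candidate set has size at least $\beta n$, then fewer than $2\beta n$ vertices of $W_2$ are adjacent to a proportion of it outside $[2/5,3/5]$. Since $s>2f\beta n+f$, some unused vertex of $W_2$ is adjacent to a proportion in $[2/5,3/5]$ of every candidate set. Use this vertex, and shrink each candidate set to its neighbours or its non-neighbours, as $F'$ requires. The candidate sets always have size at least $(2/5)^fs\ge\beta n$, so at the end we can choose distinct vertices from them.

The order of the $W_i$ gives every edge of this copy of $F'$ the correct direction in $P$. The first added vertex forces the image of $F_1$ to lie below the image of $F_3$. Two vertices in the image of the same $F_i$ are incomparable, since otherwise transitivity would make one of them comparable to the private neighbour of the other. Hence $P$ contains $F$, a contradiction.

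\emph{The parts form a core.}
Name the parts so that the $s$th vertex of $X$ precedes the $s$th vertex of $Y$, and let $X^+$ consist of the last $s$ vertices of $X$. Fewer than $2s$ vertices of $Y$ precede all of $X^+$. Otherwise, the first $s$ vertices of $X$, the vertices of $Y$ numbered $s+1,\dots,2s$, and $X^+$ would alternate.

Therefore, if $v\in Y$ precedes $u\in X$, then either $u\in X^+$ or $v$ is one of these fewer than $2s$ vertices. Between two sets which are not small, such pairs make up a proportion at most $3s/(\eps n)\le1/15$. By (a) and (b), the partition $(X,Y)$ is an $\eps$-core.
\end{proof}

A core assigns a candidate level to every vertex, as follows. Let $(A,A')$ be an $\eps$-core of $P$, and let $v\in P$. Transitivity gives three facts.
\begin{itemize}[nosep]
  \item One of $D_v\cap A$ and $U_v\cap A'$ is small, since the first set lies entirely below the second.
  \item One of $A\setminus D_v$ and $D_v\cap A'$ is small, since no vertex of the first is below a vertex of the second.
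  \item Dually, one of $U_v\cap A$ and $A'\setminus U_v$ is small.
\end{itemize}

\begin{definition}
The \emph{type} $\tau(v)$ is $0$ if $U_v\cap A$ is not small, and $3$ if $D_v\cap A'$ is not small. If both sets are small, then $\tau(v)$ is $1$ when $D_v\cap A$ is small, and $2$ otherwise.
\end{definition}

By the three facts, types $0$ and $3$ exclude each other, and $v$ satisfies its row of the following table. Here \emph{full} means that the complement in $A$ or $A'$ is small, and the remaining entry defines the set $N_v$.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
  \tau(v) & D_v\cap A & D_v\cap A' & U_v\cap A & U_v\cap A'\\ \hline
  0 & \text{small} & \text{small} & N_v & \text{full}\\
  1 & \text{small} & \text{small} & \text{small} & N_v\\
  2 & N_v & \text{small} & \text{small} & \text{small}\\
  3 & \text{full} & N_v & \text{small} & \text{small}
\end{array}
\end{equation}
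The vertices of $A$ for which $U_v\cap A'$ is small form a small set, by the definition of a core, and so do those for which it is full. Hence fewer than $2\eps n$ vertices of $A$ have type other than $1$. Dually, fewer than $2\eps n$ vertices of $A'$ have type other than $2$.

\begin{definition}
Fix an integer $r\ge2$. Let $T$ be a set of $t$ vertices, with $1\le t\le r$, whose types have the same parity. The sets $N_v$ for $v\in T$ cut $A$ (for even types) or $A'$ (for odd types) into $2^t$ \emph{cells}. We call $T$ \emph{deficient} if some cell has fewer than $3\eps n$ vertices.
\end{definition}

\begin{definition}
For $i,j\ge0$, let $\cA_{i,j}$ be the hereditary class of posets which have a layering with values in $\{0,1,2,3\}$, with at most $i$ vertices on level $0$ and at most $j$ vertices on level $3$.
\end{definition}

The next two propositions show that the types form a layering when no set is deficient, and that deficient sets are rare.

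\begin{proposition}\label{prop:generic}
Suppose that $P$ has an $\eps$-core with no deficient set, and let $i$ and $j$ be the numbers of vertices of types $0$ and $3$. Then $\tau$ is a layering of $P$, and $P$ contains every member of $\cA_{i,j}$ with at most $r$ vertices.
\end{proposition}

\begin{proof}
No singleton is deficient, so no $N_v$ is small. Suppose that $u<v$, so that $D_u\subseteq D_v$ and $U_v\subseteq U_u$. If $\tau(u)=\tau(v)$, then $N_u$ and $N_v$ are nested, and $\{u,v\}$ is deficient. If $\tau(u)>\tau(v)$, we get a contradiction from the column $D_v\cap A'$, $D_v\cap A$ or $U_v\cap A$ of~\eqref{eq:table}, according as $\tau(u)$ is $3$, $2$ or $1$. So $\tau(u)<\tau(v)$.

If $\tau(v)=\tau(u)+2$, then $N_u$ meets $N_v$, and so $u<v$. If $\tau(u)=0$ and $\tau(v)=3$, then $N_u$ meets the full set $D_v\cap A$, and again $u<v$. Thus $\tau$ is a layering.

Now let $Q\in\cA_{i,j}$ have at most $r$ vertices. Map its levels $0$ and $3$ injectively to vertices of types $0$ and $3$. The images of level $0$ cut $A$ into cells, each containing at least $\eps n>r$ vertices of type $1$. So we can map level $1$ injectively to vertices of type $1$ having the required relations with level $0$. In the same way, the images of levels $1$ and $3$ cut $A'$ into cells, and we use these to map level $2$ to vertices of type $2$. All other relations are determined by the levels, so this is an embedding of $Q$.
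\end{proof}

\begin{proposition}\label{prop:deficient}
Put $\theta=2^{-r-2}$, and suppose that $(3r+2)\ent(4\eps)+r\eps\le\theta$. In any hereditary class, the number of unlabelled posets with $n$ vertices which have an $\eps$-core with a deficient set is
\[
  O\Big(\sum_{t=1}^r\pu(n-t)\,2^{(t/2-\theta)n}\Big).
\]
\end{proposition}

\begin{proof}
Let $(A,A')$ be the core, and let $T$ be a deficient set of size $t$. There are at most $\pu(n-t)$ choices for $P\setminus T$. For each one, fix a representative and a linear extension, and let $A_0$ consist of the first $\lfloor n/2\rfloor$ vertices. Put $E=2^{\ent(4\eps)n}$.

Consider $X=(A\setminus T)\setminus A_0$ and $Y=A_0\setminus A\subseteq A'$. All of $Y$ precedes all of $X$, so one of these sets is small. Their sizes differ by at most $\eps n+t+1$, so $|X|+|Y|\le4\eps n$. Hence there are at most $E$ choices for $A\setminus T$.

There are $O(1)$ choices for the order on $T$, the types of its vertices, and the index of a cell with fewer than $3\eps n$ vertices. The small and full entries of~\eqref{eq:table} for $v\in T$, restricted to $P\setminus T$, can be chosen in at most $E^{3t}$ ways. The sets $N_v\setminus T$ are determined by the contents of the chosen cell and by the cell of each other vertex on that side, which gives at most $E\,(2^t-1)^{(1/2+\eps)n}$ choices. These data determine $P$. Since $\log_2(2^t-1)\le t-2^{-t}$, we have
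\[
  E^{3t+2}(2^t-1)^{(1/2+\eps)n}\le2^{(t/2-2\theta+(3r+2)\ent(4\eps)+r\eps)n}\le2^{(t/2-\theta)n}.\qedhere
\]
\end{proof}

\section{Asymptotics}\label{sec:asy}

The growth of a hereditary class is governed by the following invariant.

\begin{definition}
The \emph{profile} of a hereditary class $\cP$ is $\Delta=\{(i,j):\cA_{i,j}\subseteq\cP\}$.
\end{definition}

The profile is closed downward in $\mathbb N^2$. It is nonempty exactly when $\cP$ contains all posets of height at most two. It is infinite exactly when it contains a coordinate axis, that is, when $\cP$ contains all posets with a layering on three levels. For $F$-free posets, $\Delta=\{(i,j):F\notin\cA_{i,j}\}$, which can be read off from the layerings of $F$.

Suppose that $\Delta$ is finite and nonempty. Call a stack \emph{admissible} if its levels lie in $\{0,1,2,3\}$ and the sizes $(i,j)$ of levels $0$ and $3$ belong to $\Delta$. If $m$ of its $n$ vertices are on even levels, then it has $m(n-m)-ij$ arcs. So the number of labelled admissible stacks is
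\begin{equation}\label{eq:s}
  s(n)=\sum_{(i,j)\in\Delta}\ \sum_m\binom nm\binom mi\binom{n-m}j\,2^{m(n-m)-ij}.
\end{equation}
We have $2^{m(n-m)}=2^{n^2/4-(m-n/2)^2}$. It follows that $b(n)=\Theta(2^{n^2/4+n}/\sqrt n)$, and that $m-n/2$ has bounded moments under the weights $\binom nm2^{m(n-m)}/b(n)$. Therefore
\begin{equation}\label{eq:kappa}
  s(n)=\big(\kappa+O(1/n)\big)n^kb(n),
  \qquad
  k=\max_{(i,j)\in\Delta}(i+j),
  \qquad
  \kappa=\sum_{\substack{(i,j)\in\Delta\\ i+j=k}}\frac{2^{-k-ij}}{i!\,j!}.
\end{equation}

\begin{lemma}\label{lem:model}
For some $c>0$, the admissible stacks with $n$ vertices give at least $(1-O(2^{-cn}))s(n)$ distinct labelled posets, and they fall into at most $(1+O(2^{-cn}))s(n)/n!$ isomorphism classes.
\end{lemma}

\begin{proof}
At most $2^{0.2475n^2+O(n)}$ admissible stacks have fewer than $0.45n$ vertices on level $1$ or on level $2$. This is negligible even compared with $s(n)/n!$. Fix any other admissible assignment of levels, and orient the arcs at random.

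By Hoeffding's inequality, the following holds with probability $1-O(2^{-cn})$: for $q\in\{1,2\}$, each vertex on level $q\pm1$ is comparable to between $40\%$ and $60\%$ of level $q$. In that case the poset determines the levels. Indeed, $v$ is on level $0$ exactly when $|U_v|>n/2$, and on level $3$ exactly when $|D_v|>n/2$. Any other vertex is on level $1$ exactly when $|U_v|>|D_v|$. This proves the first claim.

A level-preserving permutation which moves $q\ge2$ vertices moves at least $0.45nq/2$ pairs on consecutive levels. It is therefore an automorphism with probability at most $2^{-qn/10}$. The expected number of automorphisms is at most $1+\sum_{q\ge2}n^q2^{-qn/10}$, and the second claim follows from Burnside's lemma.
\end{proof}

In particular, taking $\Delta=\{(0,0)\}$ shows that the number of unlabelled bicoloured graphs is asymptotic to $b(n)/n!$.

\begin{theorem}\label{thm:asymptotics}
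Let $\cP$ be a hereditary class of posets with profile $\Delta$.
\begin{enumerate}[(i)]
  \item If $\Delta$ is empty, then $\pl(n)\le2^{o(n^2)}$.
  \item If $\Delta$ is finite and nonempty, then there is $c>0$ such that
  \[
    \pl(n)=\big(1+O(2^{-cn})\big)s(n),
    \qquad
    \pu(n)=\big(1+O(2^{-cn})\big)\frac{s(n)}{n!},
  \]
  with $s(n)$ as in~\eqref{eq:s} and~\eqref{eq:kappa}. Moreover, all but a fraction $O(2^{-cn})$ of the labelled or unlabelled members of $\cP$ with $n$ vertices lie in $\bigcup_{(i,j)\in\Delta}\cA_{i,j}$.
  \item If $\Delta$ is infinite, then $\cP$ contains almost all posets, $\pl(n)=\Theta(2^{n/2}b(n))$, and $\pu(n)\sim\pl(n)/n!$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (iii) are known. Part (i) is the bound of~\cite{BGP} quoted in the introduction. For (iii), almost all labelled posets have a layering on three levels~\cite{KR}, the number of labelled posets is asymptotic to $\sum_m\binom nm2^{(m+1)(n-m)}$ \cite{KR,BPS}, and the number of unlabelled posets is asymptotic to this divided by $n!$ \cite{Pr}.

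We prove (ii). For each of the finitely many minimal pairs $(i,j)\notin\Delta$, choose a poset in $\cA_{i,j}\setminus\cP$. Let $r\ge2$ be an upper bound for the sizes of these posets. One of the minimal pairs has $j=0$, so one of the chosen posets, say $F$, has a layering on three levels. Choose $\eps$ and $\theta$ as in Proposition~\ref{prop:deficient}.

Let $e(n)$ be the number of unlabelled members of $\cP$ with $n$ vertices which do not come from an admissible stack. Suppose that $P\in\cP$ has an $\eps$-core with no deficient set. By Proposition~\ref{prop:generic}, the types form a layering of $P$. The pair $(i,j)$ of that proposition lies in $\Delta$, since otherwise $P$ would contain one of the chosen posets. So $P$ is not counted by $e(n)$. Propositions~\ref{prop:core} and~\ref{prop:deficient} now give
\[
  e(n)\le2^{(1/4-\delta)n^2}+O\Big(\sum_{t=1}^r\pu(n-t)\,2^{(t/2-\theta)n}\Big).
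\]
Put $g(n)=s(n)/n!$ and $M(n)=\max_{m<n}\pu(m)/g(m)$. By~\eqref{eq:kappa}, we have $g(n-t)/g(n)=O(n^t2^{-tn/2})$, and so
\begin{equation}\label{eq:e}
  e(n)/g(n)=O\big((1+M(n))\,2^{-\theta n/2}\big).
\end{equation}
With Lemma~\ref{lem:model}, this gives $\pu(n)/g(n)\le2+(1+M(n))/2$ for all large $n$. Hence $M(n)$ is bounded, and~\eqref{eq:e} becomes $e(n)=O(2^{-\theta n/2}g(n))$.

Every admissible stack gives a member of $\cP$. So, for some $c>0$, Lemma~\ref{lem:model} yields
\[
  \big(1-O(2^{-cn})\big)g(n)\le\pl(n)/n!\le\pu(n)\le\big(1+O(2^{-cn})\big)g(n).
\]
The last claim of (ii) follows because the exceptional posets have at most $n!\,e(n)$ labellings.
\end{proof}

\begin{example}
Let $F$ have height at least three. Almost all $F$-free posets have height at most two if and only if $\Delta=\{(0,0)\}$, that is, $F\in\cA_{1,0}\cap\cA_{0,1}$. This holds for $3+1$, which recovers the asymptotics of~\cite{GMR2}. It also holds for the four-vertex diamond. The posets $4+1$ and $3+2$ fall under case~(iii).
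\end{example}

\begin{example}
Let $F$ consist of a central vertex with an antichain of $p\ge1$ vertices below it and an antichain of $q\ge1$ vertices above it. In a layering with values in $\{0,1,2,3\}$, the central vertex is on level $1$ or $2$. Hence $F\in\cA_{i,j}$ exactly when $i\ge p$ or $j\ge q$, and the number of labelled $F$-free posets is asymptotic to
\[
  \frac{(n/2)^{p+q-2}}{2^{(p-1)(q-1)}\,(p-1)!\,(q-1)!}\;b(n).
\]
So every exponent $k$ occurs. For the Y-shaped poset, the count is asymptotic to $n\,b(n)/2$.
\end{example}

\section{Algebraic equations}\label{sec:alg}

In this section, we show that~\eqref{eq:cubic} has no analogue for other forbidden posets. Work in either the labelled or the unlabelled case. Write $B=\sum b_nx^n$, and let $S_F=\sum p_nx^n$ be the generating function for $F$-free posets. A series is \emph{convergent} if it has positive radius of convergence.

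Put $\omega_n=2^{n^2/4+3n/2}/n!$. In both cases $b_n\sim b(n)/n!$, so for each fixed integer $d$,
\begin{equation}\label{eq:ratios}
  b_{n+d}/b_n=\Theta\big((2^{n/2}/n)^d\big),
  \qquad
  \omega_{n-2}=o(b_n).
\end{equation}
Also, $b_n$ and $p_n$ are $O(\omega_n)$, the latter by Theorem~\ref{thm:asymptotics}(iii) applied to the class of all posets.

We need a chain rule for rapidly growing coefficients. It is of the kind found by Bender~\cite{Be} and developed in~\cite{Bo,DN}.

\begin{lemma}\label{lem:chain}
Let $\Phi(y,z)$ be a polynomial whose coefficients are convergent series in $x$. Write $\Phi_y(B,S_F)=\sum\alpha_sx^s$ and $\Phi_z(B,S_F)=\sum\beta_sx^s$ for its partial derivatives evaluated at $(B,S_F)$. For every fixed $N\ge2$,
\[
  [x^n]\,\Phi(B,S_F)=\sum_{s<N}(\alpha_sb_{n-s}+\beta_sp_{n-s})+O(\omega_{n-N}).
\]
\end{lemma}

\begin{proof}
The ratio $\omega_{s+1}/\omega_s=2^{s/2+7/4}/(s+1)$ increases for $s\ge2$. So $\omega_s\omega_{n-s}$ decreases for $2\le s\le n/2$, and
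\[
  \sum_{s=N}^{n-N}\omega_s\omega_{n-s}\le2\omega_N\omega_{n-N}+n\,\omega_{N+1}\omega_{n-N-1}=O(\omega_{n-N}).
\]
Hence any two series $f$ and $g$ with coefficients $O(\omega_n)$ satisfy
\[
  [x^n]\,fg=\sum_{s<N}(f_sg_{n-s}+g_sf_{n-s})+O(\omega_{n-N}).
\]
The lemma is clear when $\Phi$ is $y$, $z$ or a convergent series, and it is preserved under sums. By the last formula and the Leibniz rule, it is also preserved under products.
\end{proof}

\begin{proposition}\label{prop:necessary}
Suppose that $S_F$ is not convergent, and that $\Phi(B,S_F)=0$ for a nonzero polynomial $\Phi$ with convergent coefficients. Then $F$ has height at least three, and $p_n=b_n+O(b_{n-1})$.
\end{proposition}

\begin{proof}
Choose $\Phi$ of least total degree. If $\Phi_y(B,S_F)=0$, then $\Phi_y$ is the zero polynomial by minimality, so $S_F$ is algebraic over the convergent series. By the Newton--Puiseux theorem, $S_F$ would then be convergent. Hence there is a least $d$ with $\alpha_d\ne0$. Lemma~\ref{lem:chain} with $N=d+3$, together with~\eqref{eq:ratios}, gives
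\begin{equation}\label{eq:relation}
  \sum_{s<d+3}\beta_sp_{n-s}=-\alpha_db_{n-d}+O(b_{n-d-1}).
\end{equation}
This is incompatible with $p_n\le2^{o(n^2)}$, so $F$ has height at least three. By Theorem~\ref{thm:asymptotics}, the ratio $p_n/b_n$ is then either $\Theta(n^k)$ or $\Theta(2^{n/2})$. In particular, $p_{n-1}=o(p_n)$.

Let $e$ be least with $\beta_e\ne0$; by~\eqref{eq:relation}, it exists and is less than $d+3$. We get $p_{n-e}=\Theta(b_{n-d})$, so
\[
  p_n/b_n=\Theta\big((2^{n/2}/n)^{e-d}\big).
\]
Comparing the two descriptions of this ratio shows that $e=d$, that $\Delta$ is finite, and that $k=0$. Thus $p_n\sim b_n$, and so $\beta_d=-\alpha_d$. Now~\eqref{eq:relation} reads $\beta_d(p_{n-d}-b_{n-d})=O(b_{n-d-1})$.
\end{proof}

The next proposition shows that this estimate leaves too little room for posets of height three.

\begin{proposition}\label{prop:extensions}
If $F$ has height at least three and is neither $3$ nor $3+1$, then $p_n\ge b_n+n\,b_{n-1}/4$ for all large $n$.
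\end{proposition}

\begin{proof}
View a bicoloured graph as a poset, with a lower and an upper colour class. We consider three ways to adjoin a new vertex $w$:
\begin{enumerate}[(a),nosep]
  \item choose an upper vertex $v$, and put $w$ above exactly the vertices of $D_v\cup\{v\}$;
  \item choose a lower vertex $v$, and put $w$ below exactly the vertices of $U_v\cup\{v\}$;
  \item choose an upper vertex $v$, and put $w$ above every vertex except $v$.
\end{enumerate}
We claim that one of these constructions always gives an $F$-free poset. Suppose instead that each of them gives some poset containing $F$.

In (a), every chain of three vertices ends with $v<w$. So all such chains in $F$ have the same middle vertex $u_2$ and the same top vertex $u_3$, and $D_{u_3}=D_{u_2}\cup\{u_2\}$ in $F$. Dually, (b) shows that they all have the same bottom vertex $u_1$, and that $U_{u_1}=U_{u_2}\cup\{u_2\}$. Thus $u_1<u_2<u_3$ is the only chain of three vertices in $F$. It follows that $D_{u_2}=\{u_1\}$ and $U_{u_2}=\{u_3\}$, and that this chain is a connected component of $F$. In (c), the vertex $u_3$ must be $w$, so $F$ has at most one vertex outside the chain. Then $F$ is $3$ or $3+1$, which proves the claim.

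Almost all labelled bicoloured graphs on $n-1$ vertices have no isolated vertex and have at least $n/3$ vertices of each colour. Apply the $F$-free construction to these graphs. The result has height three, and $w$ is the only vertex at the top of a chain of three vertices (at the bottom, for (b)). So the result determines $w$, and then the graph and $v$. We obtain at least $(1-o(1))\,n\cdot(n/3)\,b(n-1)$ labelled $F$-free posets of height three. In both the labelled and the unlabelled case, they contribute at least $(1-o(1))\,n\,b_{n-1}/3$ to $p_n$.

The posets of height at most two are also $F$-free. By Proposition~\ref{prop:grounded} and Lemma~\ref{lem:quotient}, or by separating off the isolated upper vertices of a bicoloured graph, their generating function is $B/K_1$. By Lemma~\ref{lem:chain} and~\eqref{eq:ratios}, they contribute a further $b_n+O(b_{n-1})$.
\end{proof}

\begin{theorem}\label{thm:converse}
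Let $F$ be a finite poset such that the labelled or unlabelled generating function $S_F$ for $F$-free posets is not convergent, as is the case whenever $F$ has height at least three. Then $\Phi(B,S_F)=0$ for some nonzero polynomial $\Phi$ with convergent coefficients if and only if $F$ is $3$ or $3+1$.
\end{theorem}

\begin{proof}
For $F=3$, we have $K_1S_F=B$. For $F=3+1$, multiply~\eqref{eq:cubic} by $B$. For any other $F$, such an equation is excluded by Propositions~\ref{prop:necessary} and~\ref{prop:extensions}.
\end{proof}

\end{document}
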